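\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\title[Global Torelli for vanishing cohomology]{Global Torelli theorem for the vanishing cohomology of complete intersection curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth complete intersection curve in a smooth complex projective variety $X$. The kernel $P$ of the map $JC\to \Alb X$ is the polarized abelian variety attached to the vanishing cohomology of $C$. If $X$ is irregular, $P$ is a proper subvariety of $JC$ and the classical Torelli theorem does not apply. We prove that $P$ determines $C$ as soon as the hypersurfaces cutting out $C$ are sufficiently ample. There is no genericity assumption, and $P$ with its polarization occurs in the Jacobian of no other curve, of any genus. The proof is constructive: the curve is read off from the multiplicities of the base locus of the polarization.

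For curves of large degree on a surface we recover the surface as well. For abelian surfaces we give an explicit bound.
\end{abstract}

\maketitle

By Torelli's theorem a smooth curve is determined by its polarized Jacobian. For curves mapping to a fixed irregular variety one part of the Jacobian is constant, and it is natural to ask whether the complementary part is enough to recover the curve. When the fixed variety is a curve this is the much studied Prym--Torelli problem. Here we solve the problem for the curves cut out by sufficiently ample hypersurfaces on a variety of dimension at least two.

Let us fix the notation. Let $X$ be a smooth complex projective variety of dimension $n\ge 2$ and irregularity $q$, and let $C\subset X$ be a smooth connected curve of genus $g$, with Jacobian $(JC,\theta)$. We put
\[
P:=\Ker (JC\longrightarrow \Alb X)^0,\qquad \iota:P\hookrightarrow JC,\qquad \xi:=\iota^*\theta .
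\]
Assume that $C$ is the complete intersection of $n-1$ ample divisors. By the Lefschetz theorem $P$ has dimension $g-q$. To give $(P,\xi)$ amounts to giving the \emph{vanishing cohomology}
\[
H^1(C,\ZZ)_{\mathrm{van}}:=H^1(X,\ZZ)^{\perp}\subset H^1(C,\ZZ)
\]
with its Hodge structure and its intersection form. As the divisors move we obtain a period map $C\mapsto (P,\xi)$, and the global Torelli problem asks whether $(P,\xi)$ always determines $C$. For $q=0$ this is the classical theorem. For $q>0$ the Jacobian is obtained by gluing $P$ and $\Pic^0X$ along a finite subgroup, and neither the second factor nor the gluing is part of the data.

The known results in this setting concern general members. Green \cite{gr} used infinitesimal methods to prove a generic Torelli theorem for sufficiently ample hypersurfaces in a variety with very ample canonical bundle. Ciliberto and van der Geer \cite{cg} studied $P$ for a very general hyperplane section of a surface and determined its endomorphisms. More is known for coverings of curves. Generic injectivity of the Prym map was proved for double coverings in \cite{fs}, \cite{mp} and \cite{no1}, and for cyclic coverings in \cite{bs}. Global theorems are due to Ikeda \cite{ik} and to Naranjo and Ortega \cite{no2} for double coverings with at least six branch points, and to Shatsila \cite{sh} for cyclic coverings of hyperelliptic curves. We know of no earlier global result with $n\ge 2$ and $q>0$.

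Our main result is the following (see Theorem \ref{main}).

\begin{thm}\label{intro1}
Let $X$ be a smooth projective variety of dimension $n\ge 2$. There is an ample line bundle $L$ on $X$ with the following property. Let $C$ be any smooth complete intersection of divisors $H_1,\dots ,H_{n-1}$ such that all the $H_i-L$ are ample. If $(P,\xi)$ is isomorphic to an abelian subvariety of the Jacobian of a smooth curve $C'$, with the induced polarization, then $C'\cong C$. Up to sign, the given isomorphism is induced by a unique isomorphism of the curves.
\end{thm}

In particular the vanishing cohomology determines the curve. Notice that nothing is assumed about $C'$, not even its genus.

The proof uses the base locus of the polarization. Its multiplicities define an integer valued function $\mu$ on the set of line bundles of class $\xi$. We consider the set $\Lambda\subset \Pic^0P$ of those twists which never change $\mu$ by more than one. It depends only on $(P,\xi)$, and it contains the image of the surface $C'-C'$ for every curve $C'$ as in the theorem. On the other hand, by factoring sections on $X$ we show that $\Lambda$ lies in finitely many translates of the image of $C-C$. Comparing the two statements gives $C'\cong C$. The technique of recovering a curve from the base locus of a non-principal polarization is due to Naranjo and Ortega \cite{no1}, \cite{no2}, in the case of double coverings. The definition of $\Lambda$ is a variant of Welters' description \cite{we} of $C-C$ as the set of translations which send $W^1_{g-1}$ into $W_{g-1}$.

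The second section deals with surfaces. There the isomorphism of curves extends to the ambient surfaces (Theorem \ref{pairs}).

\begin{thm}\label{intro2}
Let $H$ be an ample line bundle on a smooth projective surface $X$. For $d\gg 0$, two smooth curves in $|dH|$ have isomorphic polarized vanishing cohomology if and only if an automorphism of $X$ sends one to the other.
\end{thm}

In general our bounds are not explicit. For abelian surfaces we show that the conclusion of Theorem \ref{intro1} holds for all smooth curves in $|dH|$ with $d\ge 13$, whatever the polarization $H$ (Theorem \ref{abelian}).

\section{A constructive Torelli theorem for sufficiently ample curves}

We write line bundles additively, we call them effective if they have a non-zero section, and we denote numerical equivalence by $\equiv$. Unless otherwise stated, curves are smooth, connected and projective.

Given an ample line bundle $L$ on $X$, we say that a curve $C\subset X$ is \emph{$L$-full} if the restriction map
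\[
H^0(X,F)\longrightarrow H^0(C,F|_C)
\]
is bijective for every line bundle $F$ such that $L-F$ is nef. The complete intersections of Theorem \ref{intro1} are $L$-full. Indeed, Kodaira vanishing gives $H^j(X,F-\sum_{i\in I}H_i)=0$ for $j<n$ and $I\neq\emptyset$, so the Koszul resolution yields $H^0(\cI_C\otimes F)=H^1(\cI_C\otimes F)=0$. Hence Theorem \ref{intro1} is contained in the following statement, whose proof occupies this section.

\begin{thm}\label{main}
Let $X$ be a smooth projective variety of dimension $n\geq 2$. There is an ample line bundle $L$ on $X$ such that the following holds for every $L$-full curve $C$. Let $C'$ be a curve with Jacobian $(JC',\theta')$, and let $\iota':P\to JC'$ be a homomorphism with $\iota'^*\theta'=\xi$. Then there are a unique isomorphism $f:C'\to C$ and a unique sign such that $\iota'=\pm f^*\circ\iota$.
\end{thm}

Let us first describe the reconstruction. Put $P^\vee=\Pic^0P$. For a line bundle $\Xi$ on $P$ of class $\xi$ let
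\[
\mu(\Xi):=\min\{\ord_0 s \mid 0\ne s\in H^0(P,\Xi)\}
\]
be the order of the base ideal of $|\Xi|$ at the origin, and define
\[
\Lambda:=\{w\in P^\vee \mid |\mu(\Xi+w)-\mu(\Xi)|\le 1 \text{ for all } \Xi \text{ of class } \xi\}.
\]
We shall see that there are irreducible, possibly singular, curves $Y\subset P^\vee$ with $Y-Y\subset\Lambda$, and that $C$ is the normalization of any of them.

\vskip 3mm
We begin by computing $\mu$. For this step $X$ plays no role. Let $C$ be any curve of genus $g$, and let $\iota:P\to JC$ be any homomorphism of abelian varieties such that $\xi=\iota^*\theta$ is ample. Let
\[
u:=\iota^\vee\circ\lambda_\theta:JC\longrightarrow P^\vee,\qquad B:=\Ker u,
\]
where $\lambda_\theta:JC\to JC^\vee$ is the polarization map. Since $u\circ\iota=\lambda_\xi$ is an isogeny, $u$ is surjective and
\[
m:P\times B\longrightarrow JC,\qquad (z,\beta)\mapsto \iota(z)+\beta
\]
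is \'etale and surjective. The group $B$ may be disconnected. For a line bundle $F$ on $C$ we set
\[
h(F):=\min_{\beta\in B}h^0(C,F+\beta).
\]
If $\deg F=g-1$ we consider the theta divisor $\Theta_F=\{a\in JC\mid h^0(F+a)>0\}$ and the line bundle $\Xi_F=\iota^*\cO(\Theta_F)$. We have $\Xi_{F+a}=\Xi_F+u(a)$, so every line bundle of class $\xi$ is of the form $\Xi_F$.

\begin{prop}\label{mult}
For all $F\in\Pic^{g-1}(C)$ we have $\mu(\Xi_F)=h(F)$.
\end{prop}

For double coverings, the corresponding description of the base locus as a set is in \cite[Section 1]{no1}. The first half of the proof is Mumford's duality argument (\cite{mu}, see also \cite{bnr}).

\begin{proof}
By the seesaw theorem $m^*\cO(\Theta_F)\cong\Xi_F\boxtimes\Upsilon$ for some line bundle $\Upsilon$ on $B$. Write the equation of $m^*\Theta_F$ as
\[
\vartheta=\sum_i s_i\otimes t_i,\qquad s_i\in H^0(P,\Xi_F),\quad t_i\in H^0(B,\Upsilon),
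\]
with the $t_i$ linearly independent. The span $V\neq 0$ of the $s_i$ is also the span of the sections $\vartheta(\cdot,\beta)$, for $\beta\in B$. If $z\in\Ker\lambda_\xi$, then $\iota(z)\in B$, and translation by $z$ pulls back the zero scheme of $\vartheta(\cdot,\beta)$ to that of $\vartheta(\cdot,\beta+\iota(z))$. Hence $V$ is stable under the theta group of $\Xi_F$. This group acts irreducibly on $H^0(P,\Xi_F)$ (\cite[Chapter 6]{bl}), so $V=H^0(P,\Xi_F)$.

Put $k=\mu(\Xi_F)$. All the $s_i$ vanish to order at least $k$ at the origin, and their terms $s_{i,k}$ of degree $k$ are not all zero. Thus $\vartheta$ has order at least $k$ at every point $(0,\beta)$. Since the $t_i$ are independent, $\sum_i t_i(\beta)s_{i,k}\neq 0$ for some $\beta$, and there the order is exactly $k$. As $m$ is \'etale we get $k=\min_{\beta\in B}\mult_\beta\Theta_F$. By Riemann's singularity theorem $\mult_\beta\Theta_F=h^0(C,F+\beta)$.
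\end{proof}

\begin{cor}\label{lip}
\begin{enumerate}
\item[(a)] For all $x,y\in C$ we have $u(x-y)\in\Lambda$.
\item[(b)] If $u(a)\in\Lambda$ and $\deg F\le g-1$, then $h^0(C,F\pm a)\ge h(F)-1$ for both signs.
\end{enumerate}
\end{cor}

\begin{proof}
By the proposition, $u(a)\in\Lambda$ if and only if $|h(F+a)-h(F)|\le 1$ for all $F$ of degree $g-1$. Adding $x-y$ changes $h^0$ by at most one, which gives (a).

For (b), let $E$ be a general effective divisor of degree $g-1-\deg F$. Fix $\beta\in B$ with $h^0(F+\beta)=h(F)$. Since $h^1(F+\beta)\ge\deg E$, the points of $E$ impose independent conditions on $H^0(K_C-F-\beta)$, and so $h^0(F+E+\beta)=h(F)$. Clearly $h(F+E)\geq h(F)$, hence $h(F+E)=h(F)$. In the same way $h(F\pm a+E)=h(F\pm a)$. Since $\Lambda$ is symmetric, we obtain $h^0(F\pm a)\ge h(F\pm a)\ge h(F)-1$.
\end{proof}

We return to a curve $C\subset X$ and the inclusion $\iota$ of $P=\Ker(JC\to\Alb X)^0$. The map $JC/P\to\Alb X$ has finite kernel, so its dual is surjective. Therefore $B$ is the image of the restriction map $\Pic^0X\to JC$. The next two lemmas transfer information from $C$ to $X$.

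\begin{lem}\label{rigid}
Let $A$ be an ample and globally generated line bundle on $X$, and assume that $C$ is $6A$-full. Let $E_1,E_2$ be effective divisors on $C$ of the same degree, at most $3$. If $u(E_1-E_2)=u(\tau|_C)$ for a line bundle $\tau\equiv 0$ on $X$, then $E_1=E_2$.
\end{lem}

\begin{proof}
After changing $\tau$ by an element of $\Pic^0X$, there is a rational section $\rho$ of $\tau|_C$ with divisor $E_1-E_2$. The members of $|A|$ through a given point have a finite base locus, and $n\ge 2$. Taking products of three sections of $A$, we can therefore find $s_1,s_2\in H^0(X,3A)$ whose divisors have no common component, and whose restrictions to $C$ are non-zero and vanish on $E_2$.

The section $\rho\, s_i|_C$ is regular, so it lifts to some $r_i\in H^0(X,3A+\tau)$. The equality $r_1s_2=r_2s_1$ holds on $C$, hence on $X$. It follows that $r_1/s_1$ is a non-zero regular section of $\tau$. It vanishes nowhere because $\tau\equiv0$, and it restricts to $\rho$. Thus $E_1=E_2$.
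\end{proof}

\begin{lem}\label{factor}
Let $M_0,M$ be ample line bundles on $X$, and assume that $C$ is $(2M_0+2M)$-full. Let $a\in JC$ be such that both $M_0|_C\pm a$ and both $M|_C\pm a$ are effective. Then there are a line bundle $N$ on $X$, with both $M_0\pm N$ effective, and effective divisors $Z_+,Z_-$ on $C$ such that
\[
a=N|_C+Z_--Z_+
\]
and
\[
h^0(C,M|_C\pm a)\le h^0\bigl(X,\cI_{Z_\pm}\otimes(M\pm N)\bigr).
\]
\end{lem}

\begin{proof}
Choose non-zero sections $\sigma_\pm$ of $M_0|_C\pm a$, and let $t\in H^0(X,2M_0)$ be the lift of $\sigma_+\sigma_-$. Put $V_\pm=H^0(C,M|_C\pm a)$. For $v\in V_+$ and $w\in V_-$, let $\tilde v,\tilde w\in H^0(X,M_0+M)$ be the lifts of $v\sigma_-$ and $w\sigma_+$, and let $r\in H^0(X,2M)$ be the lift of $vw$. The equality
\begin{equation}\label{product}
\tilde v\,\tilde w=t\,r
\end{equation}
holds on $C$, hence on $X$.

Let $T_+$ be the largest effective divisor contained in $\dv t$ and in $\dv\tilde v$ for all $v\neq 0$. Write $\dv t=T_++T_-$ and accordingly $t=t_+t_-$. If $\Gamma$ is a component of $T_-$, there is a $v$ with $\ord_\Gamma\tilde v=\ord_\Gamma t_+$, and \eqref{product} gives $\ord_\Gamma\tilde w\ge\ord_\Gamma t_-$ for all $w$. So $t_+$ divides every $\tilde v$, and $t_-$ divides every $\tilde w$.

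Set $N=M_0-T_+$. Then $M_0-N=\cO(T_+)$ and $M_0+N=\cO(T_-)$ are effective, and we have injective linear maps
\[
\begin{aligned}
V_+&\longrightarrow H^0(X,M+N), & v&\mapsto \tilde v/t_+,\\
V_-&\longrightarrow H^0(X,M-N), & w&\mapsto\tilde w/t_-.
\end{aligned}
\]
Since $t|_C\ne0$, we can consider the rational section
\[
\rho=\frac{\sigma_-}{t_+|_C}=\frac{t_-|_C}{\sigma_+}
\]
of $N|_C-a$. Write $\dv\rho=Z_+-Z_-$ with $Z_\pm$ effective and disjoint. On $C$ we have $\tilde v/t_+=v\rho$, which vanishes on $Z_+$, and $\tilde w/t_-=w/\rho$, which vanishes on $Z_-$. This proves the lemma.
\end{proof}

We can now choose $L$. Fix an ample line bundle $M_0$ such that $h^0(X,M_0+\alpha)\ge2$ for all $\alpha\in\Pic^0X$. Let $\cN$ be the set of line bundles $N$ such that both $M_0\pm N$ are effective. It is symmetric and contains $0$. It meets only finitely many numerical classes, because effective divisors of bounded degree form a bounded family.

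If $N\not\equiv0$, the polynomial $H\mapsto N\cdot H^{n-1}$ on the real N\'eron--Severi space is not zero. Otherwise $N\cdot H^{n-1}=N^2\cdot H^{n-2}=0$ for $H$ ample, contrary to the Hodge index theorem. Hence there is a very ample $H$ with $N\cdot H^{n-1}\neq0$ for all $N\in\cN$, $N\not\equiv0$. We take $M=eH$, with $e\ge2$ so large that:
\begin{enumerate}
\item[(i)] $M-M_0$ is ample;
\item[(ii)] if $N$ is numerically equivalent to an element of $\cN$, then $M+N$ is very ample and has no higher cohomology;
\item[(iii)] if $N\in\cN$ and $N\not\equiv0$, then one of the numbers $\chi(M\pm N)$ is at most $\chi(M)-2$;
\item[(iv)] $h^0(X,2M)+h^0(X,4M)>2h^0(X,3M)$.
\end{enumerate}
Condition (ii) holds once $M+N-K_X-(n+2)H$ is nef, by Kodaira vanishing and Castelnuovo--Mumford regularity. Conditions (iii) and (iv) follow for large $e$ from Riemann--Roch, since
\[
\chi(eH\pm N)-\chi(eH)=\pm\frac{N\cdot H^{n-1}}{(n-1)!}\,e^{n-1}+O(e^{n-2})
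\]
and $2^n+4^n>2\cdot 3^n$ for $n\geq 2$. We define $L:=4M$. An $L$-full curve is both $6H$-full and $(2M_0+2M)$-full, so the two lemmas apply to it.

\begin{prop}\label{key}
Let $C$ be $L$-full, and let $a\in JC$ be such that $u(a)\in\Lambda$. Then $a=\tau|_C+x-y$ for some line bundle $\tau\equiv0$ on $X$ and some $x,y\in C$.
\end{prop}

\begin{proof}
First we observe that $M\cdot C\le g-1$. Otherwise $h^0(C,jM|_C)$ would be an affine function of $j$ for $j\ge2$, which contradicts (iv) because $C$ is $L$-full. By (i) we also have $M_0\cdot C\le g-1$.

Since $B$ is the image of $\Pic^0X$ and $C$ is $L$-full, we have $h(M_0|_C)\ge2$ and $h(M|_C)=\chi(M)\geq 2$. Corollary \ref{lip}(b) gives
\[
h^0(C,M_0|_C\pm a)\ge1,\qquad h^0(C,M|_C\pm a)\ge\chi(M)-1\geq 1.
\]
Let $N\in\cN$ and $Z_\pm$ be given by Lemma \ref{factor}. Then
\begin{equation}\label{codim}
h^0\bigl(X,\cI_{Z_\pm}\otimes(M\pm N)\bigr)\ge\chi(M)-1.
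\end{equation}
By (ii) and (iii) this forces $N\equiv0$, and so $h^0(X,M\pm N)=\chi(M)$. A subscheme of length at least two imposes at least two conditions on a very ample line bundle, hence $\deg Z_\pm\le1$. Finally $\deg Z_+=\deg Z_-$, because $a$ and $N|_C$ have degree zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Sigma=u(C-C)$. The numerically trivial line bundles form finitely many cosets of $\Pic^0X$. By Proposition \ref{key}, $\Lambda$ is therefore contained in a finite union of translates $u(\tau|_C)+\Sigma$ with $\tau\equiv0$. By Lemma \ref{rigid}:
\begin{enumerate}
\item[(a)] the only one of these translates which contains the origin is $\Sigma$;
\item[(b)] every non-zero point of $\Sigma$ is $u(x-y)$ for a unique pair $(x,y)$;
\item[(c)] for fixed $x_0$ the map $x\mapsto u(x-x_0)$ is injective, and in particular $P\ne0$.
\end{enumerate}

Let $u'=\iota'^\vee\circ\lambda_{\theta'}:JC'\to P^\vee$, fix $x_0'\in C'$, and put $Y=u'(C'-x_0')$. Since $u'$ is surjective, $Y$ is an irreducible curve through the origin. The set $\Lambda$ depends only on $(P,\xi)$, so Corollary \ref{lip}(a), applied to $C'$, gives $Y-Y\subset\Lambda$. As $Y-Y$ is irreducible and contains the origin, (a) shows that $Y-Y\subset\Sigma$. In particular $Y\subset\Sigma$.

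Take two non-zero points $u(x_1-y_1)$ and $u(x_2-y_2)$ of $Y$. Their difference is of the form $u(x_3-y_3)$, and Lemma \ref{rigid} gives the equality of divisors
\[
x_1+y_2+y_3=y_1+x_2+x_3.
\]
Hence $x_1+y_2$ and $y_1+x_2$ have a common point. Since $x_i\ne y_i$, we get $x_1=x_2$ or $y_1=y_2$. If any two pairs in a set agree in some coordinate, then all of them agree in the same coordinate. It follows that $Y=\varepsilon\, u(C-x_0)$ for some $x_0\in C$ and some sign $\varepsilon$.

By (c), $C$ is the normalization of $Y$. Thus $C'\to Y$ lifts to a finite morphism $f:C'\to C$, which satisfies
\[
u'(x'-y')=\varepsilon\, u(f(x')-f(y'))\qquad\text{for all } x',y'\in C'.
\]
By (b) this identity determines $f$ and $\varepsilon$. It is equivalent to $u'=\varepsilon\, u\circ\Nm_f$, and by duality to $\iota'=\varepsilon f^*\circ\iota$. The pullback of $\theta'$ under $f^*:JC\to JC'$ is $(\deg f)\,\theta$. Therefore $\xi=\iota'^*\theta'=(\deg f)\,\xi$, and $f$ is an isomorphism.
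\end{proof}

\begin{rem}
The theorem implies an analogue of Matsusaka's result on curves of minimal class: if $C$ is $L$-full, any irreducible curve $Y\subset P^\vee$ homologous to $u(C-x_0)$ is a translate of $\pm u(C-x_0)$. Indeed, let $C'$ be the normalization of $Y$ and let $\iota':P\to JC'$ be dual to $JC'\to P^\vee$. The alternating form of $\iota'^*\theta'$ on $H_1(P,\ZZ)=H^1(P^\vee,\ZZ)$ is the cup product evaluated on $[Y]$. So $\iota'^*\theta'=\xi$, and Theorem \ref{main} applies.
\end{rem}

\section{Case $n=2$}

In this section $X$ is a surface. We first show that the vanishing cohomology determines the pair $(X,C)$. Theorem \ref{intro2} follows by taking $X'=X$ in the next statement.

\begin{thm}\label{pairs}
Let $H$ and $H'$ be ample line bundles on smooth projective surfaces $X$ and $X'$. There is an integer $d_0$ with the following property. Let $C\equiv dH$ and $C'\equiv d'H'$ be smooth curves with $d,d'\ge d_0$, and let $(P,\xi)$ and $(P',\xi')$ be the associated polarized abelian varieties. Then every isomorphism $(P,\xi)\cong(P',\xi')$ is induced, up to sign, by an isomorphism $X'\to X$ which sends $C'$ to $C$.
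\end{thm}

We need to extend functions of small degree from the curve to the surface. Results of this type go back to Serrano \cite{se}. We include the standard vector bundle argument of Reider and Lazarsfeld (see \cite{la}).

\begin{lem}\label{extend}
Let $C\subset X$ be a smooth ample curve, and let $z$ be a non-constant rational function on $C$ of degree $\delta<C^2/4$. Then there are a divisor $D$ with $D\cdot C\le2\delta$ and sections $s_0,s_1\in H^0(X,D)$ such that $s_0|_C\neq0$ and $z=(s_1/s_0)|_C$.
\end{lem}

\begin{proof}
Write $z=\sigma_1/\sigma_0$, where $\sigma_0,\sigma_1$ generate a line bundle $G$ of degree $\delta$ on $C$. The kernel $E$ of $(\sigma_1,-\sigma_0):\cO_X^{2}\to G$ is a vector bundle of rank two with $c_1=-C$ and $c_2=\delta$. Since $c_1^2>4c_2$, Bogomolov's theorem gives an exact sequence
\[
0\longrightarrow\cO_X(-D)\longrightarrow E\longrightarrow\cI_Z(D-C)\longrightarrow0
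\]
with $Z$ finite and $(C-2D)\cdot C>0$. In particular $D\cdot C-D^2\le\delta$.

The map $\cO_X(-D)\to\cO_X^2$ is a non-zero pair $(s_0,s_1)$ with $s_0\sigma_1=s_1\sigma_0$ on $C$. Hence $0\le D\cdot C<C^2/2$. As $(D-C)\cdot C<0$, no non-zero section of $D$ vanishes on $C$, and so $s_0|_C\ne0$. Finally, the Hodge index theorem gives $D^2\le(D\cdot C)^2/C^2\le (D\cdot C)/2$, whence $D\cdot C\le2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
For $d_0$ large, Theorem \ref{main} shows that the given isomorphism is induced up to sign by an isomorphism $f:C'\to C$. We have to extend $f$.

Fix non-degenerate projective embeddings of $X$ and $X'$, with coordinates $x_i$ and $x'_j$. We call a number \emph{bounded} if it has a bound depending only on these embeddings and on $H,H'$. Since $C$ and $C'$ have the same genus, $d/d'$ and $d'/d$ are bounded by adjunction. For $d_0$ large, a form of bounded degree which vanishes on $C'$ vanishes on $X'$, and likewise for $C$ and $X$.

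The functions $(x_i/x_0)\circ f$ on $C'$ have degree $O(d')$, which is less than $C'^2/4$ for $d_0$ large. By Lemma \ref{extend}, each of them is the restriction of a quotient of two sections of an effective divisor $D_i$ on $X'$, with $D_i\cdot H'$ bounded. These divisors lie in finitely many numerical classes. So for a suitable bounded $k$ the line bundle $\cO_{X'}(k)-\sum_i D_i$ is effective, and all sections of $\cO_{X'}(k)$ come from forms. Passing to a common denominator, we find forms $G_i$ of degree $k$ such that $G_0|_{C'}\neq 0$ and $f=(G_0:G_1:\cdots)$ at the generic point of $C'$.

Fix a finite set of equations $Q$ of $X$. The forms $Q(G_0,G_1,\dots)$ have bounded degree and vanish on $C'$, hence on $X'$. So the $G_i$ define a rational map $\varphi:X'\dashrightarrow X$ which extends $f$. In the same way $f^{-1}$ extends to a rational map $X\dashrightarrow X'$, given by forms $G'_j$ of bounded degree. The forms
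\[
x'_l\,G'_j(G_0,G_1,\dots)-x'_j\,G'_l(G_0,G_1,\dots)
\]
have bounded degree and vanish on $C'$, hence on $X'$, whereas $G_0'(G_0,G_1,\dots)$ does not vanish on $C'$. Thus $\varphi$ is birational.

Resolve $\varphi$ by a smooth surface $W$ which is obtained from each of $X$ and $X'$ by blowing up points. The curves $C$ and $C'$ have the same strict transform $\widetilde C\subset W$. Since they are smooth, $K_W+\widetilde C$ is the pullback of $K_X+C$ plus an effective exceptional divisor, and similarly for $X'$. Hence $\varphi$ identifies the section rings of $K_X+C$ and $K_{X'}+C'$. Both divisors are ample for $d_0$ large, so $\varphi$ is an isomorphism.
\end{proof}

On an abelian surface the choices of Section 1 can be made explicit.

\begin{thm}\label{abelian}
Let $H$ be an ample line bundle on an abelian surface $X$. The conclusion of Theorem \ref{main} holds for every smooth curve $C\equiv dH$ with $d\ge13$.
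\end{thm}

\begin{proof}
On an abelian variety the sum of two ample line bundles is globally generated, and the sum of three is very ample (\cite{bsz}). The curve $C$ is $12H$-full. So Lemma \ref{rigid} applies with $A=2H$, and Lemma \ref{factor} applies with $M_0=2H$ and $M=3H$. Moreover $\chi(M_0)\geq 4$ and $M\cdot C=3dH^2\le d^2H^2/2=g-1$.

Let $u(a)\in\Lambda$. As in Proposition \ref{key} we get $a=N|_C+Z_--Z_+$, where $2H\pm N$ are effective and \eqref{codim} holds. Effective line bundles on $X$ are nef, so $M\pm N$ is ample and
\[
h^0(X,M\pm N)=\chi(M)\pm3N\cdot H+N^2/2.
\]
Thus \eqref{codim} gives $N^2\ge6|N\cdot H|-2$. On the other hand $|N\cdot H|\le2H^2$, so the Hodge index theorem gives $N^2\le2|N\cdot H|$. It follows that $N\cdot H=0$. Since the intersection form is even, either $N\equiv0$ or $N^2=-2$.

In the first case $M\pm N$ is very ample and $u(a)\in u(C-C)$, as before. In the second case $h^0(X,M\pm N)=\chi(M)-1$, so $Z_\pm$ lies in the base locus of $M\pm N$. Now $2H\pm N$ is effective with positive square, hence ample, and therefore $M\pm N=H+(2H\pm N)$ is globally generated. Thus $Z_\pm=0$ and $u(a)=u(N|_C)$, which takes finitely many values.

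We conclude that $\Lambda$ is the union of $u(C-C)$ and a finite set. In the proof of Theorem \ref{main} the variety $Y-Y$ is irreducible of positive dimension, so it is again contained in $u(C-C)$. The rest of that proof is unchanged.
\end{proof}

\begin{rem}
Some positivity is necessary. For a curve of genus $3$ on a $(1,2)$-polarized abelian surface, $P$ is an elliptic curve, while such curves have four moduli. We do not claim that the bound $13$ is optimal. Our argument does not cover a curve which generates the N\'eron--Severi group of an abelian surface, because then no ample line bundle on $X$ has degree at most $g-1$ on $C$.
\end{rem}

\end{document}
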